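\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ra}{\rightarrow}
\renewcommand{\qedsymbol}{Q.E.D.}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}

\begin{document}

\title[Deformation in the large of torus bundles]
{Deformation in the large of torus bundles over curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two compact complex manifolds are {\bf deformations in the large} of
each other if they can be joined by a finite chain of families, each
one a proper holomorphic submersion onto a disk. To show that a class
of manifolds is stable under this relation one has to check two things:
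\begin{itemize}
\item it contains the small deformations of its members;
\item it contains their limits.
\end{itemize}
The second is the delicate point, since no K\"ahler assumption is made.
This note gives a short proof of the following theorem of Catanese
(\cite{cat04}, Theorems 5.1 and 2.1).

\medskip
{\bf Theorem 5.1}: {\it Let $X$ be a principal holomorphic bundle with
fibre a $d$-dimensional complex torus over a curve of genus $g\geq 2$.
Then every deformation in the large of $X$ is such a bundle, with the
same $g$ and $d$. Likewise, the class of $d$-dimensional complex tori
is stable under deformation in the large.}
\medskip

For bundles, the only earlier proof known to us is that of
\cite{cat04}, which follows the {\bf projection} $X\ra Y$ to the
limit. After a reduction to one parameter families, it controls
holomorphic $1$-forms by base change, determines the isotropic
subspaces of $H^1(X,\C)$ from the Leray spectral sequence, applies the
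Castelnuovo--de Franchis theorem, and assembles the resulting pencils
into a map onto a family of curves. The limit map must then be
recognized as a fibration in tori (by the theorem on tori, proved
beforehand), as a holomorphic bundle, and as a principal one.

We follow instead the {\bf action} of the torus, and need none of these
steps. It is enough to bound the vector fields which generate the
action, and the bound comes from the maximum principle and Sard's
theorem. The limit action is free because the fundamental group of the
base has no torsion. The limit curve appears only at the end, as the
orbit space, so that singular fibres and variation of the fibres never
have to be considered. Tori are the case where the base is a point.
The argument applies to any $C^\infty$ convergent sequence of complex
structures (Theorem 5.2).

The statement on tori goes back to \cite{cat02}, with a precursor in
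\cite{as60}. For tori alone short arguments are already known (cf.\
the torus factor in \cite{ls26}, Section 2); our simplification
concerns the bundles.

Section 2 contains the one compactness lemma that we need. Its second
part is a sequential form of Kodaira's remark that a closed holomorphic
$1$-form is determined by the real parts of its periods \cite{ko64}.
The idea of applying this remark to limits is Catanese's, and Rollenske
\cite{rol09} applied it to topologically fixed quotients of the
Albanese variety. Our targets are merely real tori.

Section 3 recalls how principal bundles correspond to torus actions.

Section 4 deals with small deformations. The result is Proposition 4.2
of \cite{cat04}. The argument, which we give in full, is the one by
which Rao and Wang prove Theorem 3.7 of \cite{rw26}; for the
equivariance of Kuranishi's construction see also \cite{doan}.

Section 5 deals with limits, and is the new part. Its last step uses a
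familiar argument on injective torus actions (cf.\ \cite{cr71}).

Section 6 is not needed for Theorem 5.1. There we recover the two
refinements given in \cite{cat04}: the version with a fixed multidegree
(ibid., Theorem 5.1), and the description of the Kuranishi family
(ibid., Theorem 4.4; see \cite{hoe93} for earlier work on deformations
of principal torus bundles).

\section{Vector fields and maps to real tori}

Throughout, $M$ is a compact connected differentiable manifold,
convergence means $C^\infty$ convergence, and $\T^k:=\R^k/\Z^k$. We fix
Sobolev norms $\|\cdot\|_r$ and write $\|\cdot\|$ for the $L^2$ norm.

Let $J$ be a complex structure on $M$. A real vector field $v$ is
{\bf $J$-holomorphic} if $L_vJ=0$. These fields form a $J$-stable space
$\mathfrak h(J)\cong H^0(\Theta_{(M,J)})$. A map $u:M\ra\T^k$ is
{\bf $J$-pluriharmonic} if $d(du\circ J)=0$, i.e., if its components
are locally real parts of holomorphic functions.

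\begin{lem}\label{compact}
Let $J_\nu\ra J$ be complex structures on $M$.

(a) An $L^2$-bounded sequence $v_\nu\in\mathfrak h(J_\nu)$ has a
subsequence converging to an element of $\mathfrak h(J)$.

(b) A sequence of $J_\nu$-pluriharmonic maps $u_\nu:M\ra\T^k$, all
inducing the same homomorphism $\pi_1(M)\ra\Z^k$, has a convergent
subsequence. If the $u_\nu$ are surjective, so is the limit.
\end{lem}

\begin{proof}
Let $D_J$ be either the operator $v\mapsto L_vJ$ on real vector fields,
or the operator $\omega\mapsto(d\omega,d(\omega\circ J))$ on real
$1$-forms. Both have injective symbol, so the standard elliptic
estimate
$$\|s\|_{r+1}\leq C_r(\|D_Js\|_r+\|s\|)$$
holds. If $D_{J_\nu}s=0$, and $\nu$ is large in terms of $r$, then
$C_r\|D_Js\|_r=C_r\|(D_J-D_{J_\nu})s\|_r\leq\frac12\|s\|_{r+1}$, whence
$\|s\|_{r+1}\leq2C_r\|s\|$. By the theorems of Sobolev and Rellich, an
$L^2$-bounded sequence $s_\nu\in\ker D_{J_\nu}$ thus has a subsequence
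converging to an element of $\ker D_J$. This proves (a).

In (b) we may argue one component at a time, and it suffices to bound
$\|du_\nu\|$. Otherwise, along a subsequence, $\|du_\nu\|\ra\infty$ and
$du_\nu/\|du_\nu\|$ converges to a nonzero form $\omega\in\ker D_J$.
The periods of $du_\nu$ are fixed, so those of $\omega$ vanish. Then
$\omega=dh$ for a nonconstant pluriharmonic function $h$ on $M$,
against the maximum principle. The last assertion follows from the
compactness of $M$.
\end{proof}

\section{Generalities on torus actions}

Given a smooth action $a:\T^{2d}\times M\ra M$ and $\lambda\in\R^{2d}$,
the {\bf generator} $v^\lambda$ is the vector field with flow
$(s,x)\mapsto a(s\lambda,x)$. Let $\mathfrak t$ be the space of all the
generators.

\begin{lem}\label{action}
Assume that the action is free, that it preserves a complex structure
$J$, and that $J\mathfrak t=\mathfrak t$. Then $(M,J)\ra M/\T^{2d}$ is
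a principal holomorphic torus bundle.
\end{lem}

\begin{proof}
The restriction of $J$ to $\mathfrak t\cong\R^{2d}$ turns $\T^{2d}$
into a complex torus $T$. The differential of $a:T\times M\ra M$ is
complex linear on each factor. So we have a free holomorphic action of
a compact complex Lie group, and the quotient map of such an action is
a principal holomorphic bundle.
\end{proof}

Conversely, let $(M,J)\ra Y$ be a principal holomorphic bundle with
fibre a torus $T$ of dimension $d$, where $Y$ is a curve of genus
$\geq2$ or a point. Put $\Pi:=\pi_1(M)$. As $Y$ is aspherical, we have
an exact sequence
$$1\ra\pi_1(T)\ra\Pi\ra\pi_1(Y)\ra1,$$
in which $\pi_1(T)$ is central, the bundle being principal. Now
$\pi_1(Y)$ has trivial centre and no torsion. Therefore
{\it $\pi_1(T)$ is the centre $\Lambda$ of $\Pi$, and $\pi_1(Y)$ is the
torsion free group $\Gamma:=\Pi/\Lambda$.} These groups depend only on
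$M$.

Fix once and for all an isomorphism $\Lambda\cong\Z^{2d}$. It
identifies $T$ with $\T^{2d}$ as a real Lie group, and the resulting
action $a$ has the following property:
\begin{itemize}
\item[$(*)$] for all $x\in M$ and $\lambda\in\Lambda$, the loop
$s\mapsto a(s\lambda,x)$, $0\leq s\leq1$, has class $\lambda$ in $\Pi$.
\end{itemize}
Base points are immaterial here, since $\lambda$ is central.

\section{Small deformations}

We use Kuranishi's theorem (\cite{kur62}, \cite{km71}) in the following
form. Fix a Hermitian metric on $X=(M,J)$, and let $G$ be the Green
operator on $\Theta_X$-valued forms. For $\eta$ a small harmonic
$\Theta_X$-valued $(0,1)$-form, the equation
\begin{equation}\label{kur}
\varphi=\eta+\tfrac12\,\bar\partial^*G[\varphi,\varphi]
\end{equation}
has a unique small solution $\varphi(\eta)$. The integrable ones among
these solutions define complex structures $J_\eta$ on $M$, with
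$J_\eta\ra J$ for $\eta\ra0$. They form the Kuranishi family, from
which every small deformation of $X$ is induced.

\begin{prop}\label{small}
Let $f:X\ra Y$ be a principal holomorphic bundle with fibre a
$d$-dimensional torus $T$, and assume $H^0(\Theta_Y)=0$. Then the small
deformations of $X$ are principal holomorphic torus bundles with the
same underlying differentiable bundle.
\end{prop}

\begin{proof}
The sequence $0\ra\hol_X^d\ra\Theta_X\ra f^*\Theta_Y\ra0$ gives
$\mathfrak h(J)=\mathfrak t$. For $Z\in H^0(\Theta_X)$, Cartan's
formula on $\Theta_X$-valued $(0,q)$-forms reads
\begin{equation}\label{cartan}
L_{\bar Z}=\bar\partial\,\iota_{\bar Z}+\iota_{\bar Z}\,\bar\partial .
\end{equation}
So $\bar Z$ acts as zero on $H^1(\Theta_X)$, and the representation of
$T$ on this space is holomorphic. Since $T$ is compact and connected,
the representation is trivial.

Take a $T$-invariant metric. Then every harmonic $\eta$ is invariant,
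and so is $\varphi(\eta)$, by uniqueness in (\ref{kur}). Thus our free
action preserves $J_\eta$, and $\mathfrak t\subset\mathfrak h(J_\eta)$.
Lemma \ref{compact}(a), applied to orthonormal systems, gives
$\dim\mathfrak h(J_\eta)\leq\dim\mathfrak h(J)$ for small $\eta$. Hence
$\mathfrak t=\mathfrak h(J_\eta)$ is $J_\eta$-stable, and Lemma
\ref{action} applies.
\end{proof}

\section{Deformations in the large}

\begin{teo}\label{main}
Fix $d\geq1$. Let $\mathcal P$ be either the class of principal
holomorphic bundles of $d$-dimensional tori over curves of a given
genus $g\geq2$, or the class of $d$-dimensional complex tori. Then
$\mathcal P$ contains every deformation in the large of each of its
members.
\end{teo}

A family over a disk is differentiably trivial. The set of parameters
whose fibre lies in $\mathcal P$ is open by Proposition \ref{small},
and closed by the next theorem. So Theorem \ref{main} follows from

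\begin{teo}\label{limit}
Let $J_\nu\ra J$ be complex structures on $M$. If all the $(M,J_\nu)$
belong to $\mathcal P$, then so does $(M,J)$.
\end{teo}

\begin{proof}
Let $f_\nu:(M,J_\nu)\ra Y_\nu$ be the bundle projections, and let
$k\in\{2,0\}$ be the real dimension of $Y_\nu$. Let $a_\nu$ be the
corresponding actions of $\T^{2d}$, normalized by $(*)$, with
generators $v_\nu^\lambda$. We pass to subsequences without changing
notation.

\medskip
{\bf STEP I.} {\it There are $a_\nu$-invariant maps $p_\nu:M\ra\T^k$
converging to a surjective map $p$.}

For $k=0$ there is nothing to prove. For $k=2$, the map $f_\nu$
identifies $\pi_1(Y_\nu)$ with $\Gamma$, hence the ring $H^*(Y_\nu,\Z)$
with $H^*(\Gamma,\Z)$. Fix $\alpha,\beta\in H^1(\Gamma,\Z)$ with
$\alpha\cup\beta\neq0$. Integrating their harmonic representatives on
the curve $Y_\nu$ we get a map $Y_\nu\ra\T^2$, which has nonzero degree
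and is therefore onto. Let $p_\nu$ be its composition with $f_\nu$.
Then $p_\nu$ is surjective and $J_\nu$-pluriharmonic, and it induces
the fixed homomorphism $(\alpha,\beta):\Pi\ra\Gamma\ra\Z^2$. Apply
Lemma \ref{compact}(b).

\medskip
{\bf STEP II.} {\it For each $\lambda\in\Lambda$, the norms
$\|v_\nu^\lambda\|$ are bounded.}

Otherwise we may assume that $\|v_\nu^\lambda\|\ra\infty$ and, by Lemma
\ref{compact}(a), that
$$w_\nu:=v_\nu^\lambda/\|v_\nu^\lambda\|\ \ra\ w\in\mathfrak h(J),
\qquad w\neq0 .$$
The regular values of $p$ form an open set, which is nonempty by Sard's
theorem. As $p$ is onto, the regular fibres fill a nonempty open subset
of $M$. By the identity theorem, we reach a contradiction if we show
that $w$ vanishes on every connected component $F$ of a regular fibre
$p^{-1}(y)$.

Choose a neighbourhood $F\times D$ of $F$, with $D$ a ball around $y$,
on which $p$ is the second projection. By the implicit function
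theorem, for large $\nu$ the set $p_\nu^{-1}(y)$ meets this
neighbourhood in a graph $F_\nu$ over $F$, and the graph maps
$j_\nu:F\ra F_\nu\subset M$ converge to the inclusion of $F$. Being a
connected component of $p_\nu^{-1}(y)$, the manifold $F_\nu$ is
$a_\nu$-invariant. It has dimension $2d$, so it is a single orbit.

In particular $F_\nu$ is $J_\nu$-complex and $w_\nu$ is tangent to it.
In the limit, $F$ is $J$-complex, $w$ is tangent to it, and
$$j_\nu^*J_\nu\ra J|_F,\qquad j_\nu^*w_\nu\ra w|_F .$$
Pick $x_\nu\in F_\nu$, and define a diffeomorphism $q_\nu:F\ra\T^{2d}$
by
$$j_\nu(x)=a_\nu(q_\nu(x),x_\nu).$$
It is $j_\nu^*J_\nu$-pluriharmonic, because real linear coordinates on
a complex torus are pluriharmonic. By $(*)$, the homomorphism
$\pi_1(F)\ra\Lambda\subset\Pi$ induced by $q_\nu$ is the one induced by
$j_\nu$. It does not depend on $\nu$, since the $j_\nu$ are homotopic.
So Lemma \ref{compact}(b), now applied on $F$, yields a surjective
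limit $q:F\ra\T^{2d}$. We have
$$dq(w|_F)=\lim dq_\nu(j_\nu^*w_\nu)
=\lim\ \lambda/\|v_\nu^\lambda\|=0 .$$
By Sard's theorem again, $dq$ is invertible on a nonempty open subset
of $F$. The holomorphic field $w|_F$ vanishes there, hence on the whole
of $F$.

\medskip
{\bf FINAL STEP.} {\it The actions $a_\nu$ converge to an action which
satisfies the hypotheses of Lemma \ref{action}.}

By Step II and Lemma \ref{compact}(a), applied to a basis of $\Lambda$,
we may assume that $v_\nu^\lambda\ra v^\lambda\in\mathfrak h(J)$ for
all $\lambda\in\R^{2d}$. The flows converge as well. Thus the $a_\nu$
converge to an action $a$ of $\T^{2d}$, which preserves $J$ and
satisfies $(*)$.

This action is free. Indeed, a nontrivial stabilizer, being a closed
subgroup of a torus, would contain a nonzero element of finite order.
So let $a(\lambda/n,x)=x$, with $\lambda\in\Lambda$ and $n\geq1$. By
$(*)$, the class $\gamma\in\Pi$ of the loop $s\mapsto a(s\lambda/n,x)$
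satisfies $\gamma^n=\lambda$. Since $\Pi/\Lambda$ has no torsion,
$\gamma$ lies in $\Lambda$. Hence $\lambda/n=\gamma$ is zero in
$\T^{2d}$.

The space $\mathfrak t$ of generators of $a$ has therefore dimension
$2d$. It is the limit of the $J_\nu$-stable spaces $\mathfrak t_\nu$ of
generators of $a_\nu$, which have the same dimension, so it is
$J$-stable.

By Lemma \ref{action}, $(M,J)$ is a principal holomorphic torus bundle.
Its base has real dimension $k$ and, by $(*)$, fundamental group
$\Gamma$. It is thus a curve of genus $g$, respectively a point.
\end{proof}

\section{Families of torus bundles over curves}

Let $Y$ be a curve of genus $g\geq2$, let $U=\C^d$, and let
$\Lambda'\subset U$ be a discrete subgroup. Principal holomorphic
$U/\Lambda'$-bundles on $Y$ are classified by the middle term of the
exponential sequence
\begin{equation}\label{exp}
H^1(\hol_Y)\otimes U\ra H^1(\hol_Y(U/\Lambda'))\ra
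H^2(Y,\Lambda')=\Lambda'\ra0 .
\end{equation}
In particular a principal bundle $X$ with fibre $T=U/\Lambda$ has a
Chern class $\epsilon\in\Lambda$. Since
$H_1(X,\Z)\cong\Z^{2g}\oplus\Lambda/\Z\epsilon$, the divisibility of
$\epsilon$ (taken to be $0$ if $\epsilon=0$) is a topological invariant
of $X$.

For $m\in\Z^d$, the family $\FF_{g,m}$ of \cite{cat04} consists of the
quotients $L/N$. Here $L$ is a principal $(\C^*)^d$-bundle of
multidegree $m$ on a curve of genus $g$, and $N\cong\Z^d$ is a discrete
cocompact subgroup of $(\C^*)^d$.

\begin{cor}
Let $X_0$ be a compact complex manifold. Assume that, in its Kuranishi
space, the origin is a limit of points whose fibres belong to
$\FF_{g,m}$. Then $X_0$ belongs to $\FF_{g,m}$.
\end{cor}

\begin{proof}
By Theorem \ref{limit}, $X_0$ is a principal $U/\Lambda$-bundle over a
curve of genus $g$, and its class $\epsilon$ has divisibility
$\gcd(m)$. Choose in $\Lambda$ a $\C$-basis of $U$, containing
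$\epsilon$ if $\epsilon\neq0$, and let $\Lambda'$ be the intersection
of its real span with $\Lambda$. This is a primitive sublattice of rank
$d$, and it has a basis in which $\epsilon$ has coordinates $m$. That
basis identifies $U/\Lambda'$ with $(\C^*)^d$. Comparing the sequences
(\ref{exp}) for $\Lambda'$ and for $\Lambda$, we see that $X_0$ is
induced by a $U/\Lambda'$-bundle $L$ of class $\epsilon$. So $X_0=L/N$
with $N=\Lambda/\Lambda'$.
\end{proof}

\begin{prop}
Let $X\ra Y$ be a principal holomorphic $T$-bundle as above. Its
Kuranishi space is smooth of dimension $3g-3+dg+d^2$, and it fibres
smoothly over $\mathrm{Def}(Y)\times\mathrm{Def}(T)$. The fibre over
$(Y',T')$ is a germ of the family, parametrized by $H^1(\hol_{Y'}^d)$,
of all the principal $T'$-bundles on $Y'$ with the given Chern class.
\end{prop}

\begin{proof}
Choose a $U$-valued connection form $\theta$ of type $(1,0)$ on $X$,
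and a space $B$ of Beltrami differentials on $Y$ mapping isomorphically
onto $H^1(\Theta_Y)$. Consider
$$e=(\mu,A,\xi)\in B\oplus\mathrm{Hom}(\bar U,U)\oplus
\bigl(\overline{H^0(\Omega^1_Y)}\otimes U\bigr),$$
with $\mu$ and $A$ small. For $z$ a local coordinate on $Y$, declare
the forms of type $(1,0)$ to be spanned by $dz+\mu\,d\bar z$ and by the
components of $\theta+A\bar\theta+\xi$. The differentials of these
forms are $2$-forms pulled back from $Y$, hence divisible by
$dz+\mu\,d\bar z$. So the structure is integrable. It corresponds to
the $\Theta_X$-valued form $\varphi_e=\tilde\mu+A\bar\theta+\xi$, where
$\tilde\mu$ is the horizontal lift of $\mu$. As $\varphi_e$ is linear
in $e$, we obtain a holomorphic family with Kodaira--Spencer map
$e\mapsto[\varphi_e]$. It is the Kuranishi family if this map is
bijective.

We saw that $T$ acts trivially on $H^1(\Theta_X)$. By averaging, this
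group is then computed by invariant forms. If $\varphi$ is invariant
and $\bar\partial$-closed, (\ref{cartan}) shows that
$\iota_{\bar Z}\varphi\in H^0(\Theta_X)=U$ for all $Z\in U$. So there
is a unique $A$ such that $\varphi-A\bar\theta$ comes from a
$(0,1)$-form on $Y$ with values in the vector bundle $\Theta_X/T$. The
invariant vector fields are the sections of this bundle, whence
$$H^1(\Theta_X)=\mathrm{Hom}(\bar U,U)\oplus H^1(Y,\Theta_X/T).$$
By the sequence $0\ra\hol_Y\otimes U\ra\Theta_X/T\ra\Theta_Y\ra0$, each
class in the second summand has a unique representative
$\tilde\mu+\xi$. This proves bijectivity.

The required fibration is $e\mapsto(\mu,A)$, since $\mu$ determines the
base $Y'$ and $A$ the fibre $T'$. Adding $\xi$ twists the bundle by the
class of $\xi^{0,1}$ in $H^1(\hol_{Y'})\otimes U$. The map
$\xi\mapsto[\xi^{0,1}]$ is an isomorphism for $\mu=0$, hence for small
$\mu$. By (\ref{exp}) we obtain in this way all the bundles with the
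given Chern class.
\end{proof}

\begin{thebibliography}{Doa20}

\bibitem[AS60]{as60}
A. Andreotti, W. Stoll, {\em Extension of holomorphic maps},
{\bf Ann. of Math. 72} (1960), 312--349.

\bibitem[Cat02]{cat02}
F. Catanese, {\em Deformation types of real and complex manifolds}, in
Contemporary Trends in Algebraic Geometry and Algebraic Topology,
{\bf Nankai Tracts in Math. 5}, World Scientific (2002);
arXiv:math/0111245.

\bibitem[Cat04]{cat04}
F. Catanese, {\em Deformation in the large of some complex manifolds,
I}, {\bf Ann. Mat. Pura Appl. 183} (2004), 261--289;
arXiv:math/0307067.

\bibitem[CR71]{cr71}
P. E. Conner, F. Raymond, {\em Injective operations of the toral
groups}, {\bf Topology 10} (1971), 283--296.

\bibitem[Doa20]{doan}
A. K. Doan, {\em Equivariant Kuranishi family of complex compact
manifolds}, arXiv:2004.07014.

\bibitem[H\"of93]{hoe93}
T. H\"ofer, {\em Remarks on torus principal bundles},
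{\bf J. Math. Kyoto Univ. 33} (1993), 227--259.

\bibitem[Ko64]{ko64}
K. Kodaira, {\em On the structure of compact complex analytic surfaces,
I}, {\bf Amer. J. Math. 86} (1964), 751--798.

\bibitem[KM71]{km71}
K. Kodaira, J. Morrow, {\em Complex manifolds},
{\bf Holt, Rinehart and Winston} (1971).

\bibitem[Kur62]{kur62}
M. Kuranishi, {\em On the locally complete families of complex analytic
structures}, {\bf Ann. of Math. 75} (1962), 536--577.

\bibitem[LS26]{ls26}
K. Liu, Y. Shen, {\em Families of compact complex manifolds with a
K\"ahler fibre}, arXiv:2612.03350.

\bibitem[RW26]{rw26}
S. Rao, K. Wang, {\em On biholomorphic and bimeromorphic rigidities of
compact complex manifolds}, arXiv:2612.32235.

\bibitem[Rol09]{rol09}
S. Rollenske, {\em Geometry of nilmanifolds with left-invariant complex
structure and deformations in the large}, arXiv:0901.3120.

\end{thebibliography}
\end{document}
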